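# Torsion zero-cycles on surfaces in $\mathbb P^3$ and on abelian surfaces over $\mathbb Q$

Claude

*Autonomous unpublished manuscript*

**Abstract:** We show that Mazur's uniform bound for torsion on elliptic curves has no analogue for zero-cycles on K3 surfaces or on abelian surfaces over $\mathbb Q$. For every $d\ge4$, every finite abelian group with at most $(d-1)/3$ generators embeds in the Chow group of zero-cycles of a smooth surface of degree $d$ in $\mathbb P^3_{\mathbb Q}$. For a cyclic group, the surface can be chosen of geometric Picard number one. Every finite cyclic group also embeds in the Albanese kernel of an abelian surface over $\mathbb Q$. The cycles arise by dividing a rational equivalence on an elliptic curve, and they are detected at one prime of bad reduction.

## Introduction

For a smooth projective variety $X$ over a field, let $A_0(X)$ be the degree zero part of the Chow group $CH_0(X)$. If $X$ is an elliptic curve over a number field, then $A_0(X)$ is its Mordell–Weil group. By theorems of Mazur and Merel ([Ma], [Me]), its torsion is bounded in terms of the degree of the field. Similar uniform bounds are expected for torsion points of abelian surfaces and for Brauer groups of K3 surfaces modulo constants (cf. [CC]).

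For zero-cycles on surfaces, the general results concern the case $H^2(X,\mathcal O_X)=0$. Under this hypothesis, Colliot-Thélène and Raskind proved that the torsion of $CH^2(X)$ over a number field is finite ([CR]). Charles and Pirutka obtained uniform bounds for it in families ([CP]). They point out that its order cannot be bounded without extra conditions, so the basic quantity is its exponent (see also [K]). For instance, $d!$ annihilates $A_0(X)$ for every smooth surface of degree $d\le3$ in $\mathbb P^3$ ([R], [CL]).

Much less is known when $H^2(X,\mathcal O_X)\neq0$. Over $p$-adic fields, Yamazaki studied zero-cycles on products of Mumford curves ([Y]), and Asakura and Saito found surfaces in $\mathbb P^3$ with infinite torsion ([AS]). Over number fields, Gazaki and Love used hyperelliptic curves to prove that many cycles in the Albanese kernel are torsion ([GL1], [GL2]).

This leaves the following question. Is the exponent of $A_0(X)_{\rm tors}$ bounded as $X$ runs over the quartic surfaces, the surfaces of a given degree $d\geq5$, or the abelian surfaces over $\mathbb Q$? We know of no published answer for any of these families. We answer it negatively for all of them.

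- For $d\ge 3r+1$ and any $n$, some smooth surface of degree $d$ in $\mathbb P^3_{\mathbb Q}$ has $(\mathbb Z/n)^r\subset A_0(X)$ (Theorem 2.2.2). Thus the exponent is bounded in degree $d$ exactly when $d\le3$.
- For $d\ge4$ and any $n$, some smooth surface of degree $d$ and geometric Picard number one has two rational points whose difference has finite order divisible by $n$ (Theorem 3.3.1).
- For any $n$, the Albanese kernel of some product of two elliptic curves over $\mathbb Q$ has an element of order $n$ (Theorem 4.2.1).

Let us explain the construction in $\mathbb P^3$. We map an elliptic curve $E$ to $X$ so that two points $P$ and $-P$ become equivalent on $X$ up to bounded torsion. For this we use lines of maximal contact, as in Roitman's argument ([R]). If $P=NQ$, then $[Q]-[-Q]$ is torsion on $X$. Division on elliptic curves is used similarly to produce constant cycle curves ([H]).

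The main task is to bound the order of this cycle from below. We arrange that $X$ degenerates at a prime $p$ into a long chain of ruled surfaces, and we weight the specialization of a point by its position in the chain. Intersecting with the components of a special fibre is a standard method (cf. [Da], [EW]). The length of the chain is what allows it to detect large orders here.

Section 1 constructs the specialization homomorphism. Section 2 applies it to surfaces in $\mathbb P^3$. Section 3 lowers the Picard number to one, and Section 4 treats abelian surfaces.

*Notation.* Throughout, $p$ is a prime number, $k=\mathbb F_p$, and $v$ is the $p$-adic valuation. A bar denotes reduction modulo $p$. We use the intersection theory of [F], including its form over a discrete valuation ring ([F; §20.1]).

## 1. Specialization along a chain of ruled surfaces

In this section, we construct homomorphisms from $CH_0(X)$ to finite groups for certain surfaces $X$ over $\mathbb Q_p$.

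**1.1. Weighted intersections.** Let $\mathcal P$ be a regular scheme, proper and flat over $\mathbb Z_p$. Suppose that its special fibre is a reduced strict normal crossing divisor $\sum_j\Pi_j$, in which $\Pi_j$ meets no component other than $\Pi_{j\pm1}$. We allow two shapes, with $N\ge3$:

- a *chain*, indexed by $0\le j\le N$, where we set $J:=\{1,\dots,N-1\}$;
- a *cycle*, indexed by $J:=\mathbb Z/N$.

Let $\mathcal X\subset\mathcal P$ be a closed subscheme, flat over $\mathbb Z_p$, with generic fibre $X$. Put $Y_j:=\mathcal X\cap\Pi_j$ and $\Delta_j:=\Pi_j\cap\Pi_{j+1}$.

Let $B$ be an abelian group killed by $N$. Suppose we are given homomorphisms $\sigma_j:CH_0(Y_j)\to B$ for $j\in J$, such that $\sigma_j$ and $\sigma_{j+1}$ agree on cycles supported on $\Delta_j$ whenever both are defined. For a cycle $Z$ of absolute dimension one on $\mathcal X$, set
$$\lambda_0(Z):=\sum_{j\in J}j\,\sigma_j(\Pi_j\cdot Z).\tag{1.1.1}$$
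The $\Pi_j$ are Cartier divisors, so $\lambda_0$ is defined on $CH_1(\mathcal X)$. By the exact sequence
$$CH_1(\mathcal X_k)\longrightarrow CH_1(\mathcal X)\longrightarrow CH_0(X)\longrightarrow0,$$
a multiple of $\lambda_0$ descends to $CH_0(X)$ as soon as it vanishes on all curves in the special fibre.

**Lemma 1.1.2.** *Let $j\in J$ and let $\Gamma\subset Y_j$ be an integral curve. With intersections taken on $\Pi_j$, we have*
$$\lambda_0(\Gamma)=\sigma_j\big((\Delta_j-\Delta_{j-1})\cdot\Gamma\big).$$

*Proof.* Put $\delta_-:=\sigma_j(\Delta_{j-1}\cdot\Gamma)$ and $\delta_+:=\sigma_j(\Delta_j\cdot\Gamma)$. Since $\sum_i\Pi_i$ is principal, $\mathcal O(\Pi_j)$ restricts to $\mathcal O(-\Delta_{j-1}-\Delta_j)$ on $\Pi_j$. Hence
$$\lambda_0(\Gamma)=(j-1)\delta_--j(\delta_-+\delta_+)+(j+1)\delta_+=\delta_+-\delta_-.$$
This also holds next to the ends of a chain, because the weights $0$ and $N$ kill $B$. $\Box$

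**1.2. Surfaces close to a cone.** Let $3\le m<d\le N$ be integers. Let $f,g\in\mathbb Z_p[x,y,z]$ be forms of degrees $m$ and $d-1$, such that $\bar f$ and $z\bar g$ are nonzero and coprime. Let $\bar C\subset\mathbb P^2_k$ be the curve $\bar f=0$, and let $S$ be the finite set $\bar C\cap\{z\bar g=0\}$.

We use coordinates $(x:y:z:w)$ on $\mathbb P^3$ and put $H:=z-pw$. The plane $H=0$ is parametrized by
$$\iota:\mathbb P^2\longrightarrow\mathbb P^3,\qquad(x:y:z)\mapsto(px:py:pz:z).$$
Let $X\subset\mathbb P^3_{\mathbb Q_p}$ be defined by a form $F\in\mathbb Z_p[x,y,z,w]$ of degree $d$ with
$$F\equiv f\,w^{d-m}+Hg+p^{mN-d}H^d\pmod{p^{mN+1}}.\tag{1.2.1}$$

**Proposition 1.2.2.** *Let $B$ be killed by $N$, and let $\sigma:CH_0(\bar C)\to B$ be a homomorphism vanishing on every closed point of $S$. Then there is a homomorphism $\lambda:CH_0(X)\to B$ such that*
$$\lambda\big([\iota(a:b:1)]\big)=m(d-m)\,\sigma\big([(\bar a:\bar b:1)]\big)$$
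*whenever $a,b\in\mathbb Z_p$ and $\iota(a:b:1)\in X$.*

*Proof.* The line $z=0$ meets $\bar C$ only in $S$. So $\sigma$ kills $c_1(\mathcal O(1))\cap[C']$ for each component $C'$ of $\bar C$. Consequently $\sigma$ kills the intersection of $\bar C$ with any plane curve.

(i) *The model.* Put $F_j:=p^{-mj}F(p^jx,p^jy,p^jz,1)$. For $1\le j\le N$, (1.2.1) gives
$$F_j\equiv f+p^{1+j(d-1-m)}(p^{j-1}z-1)g+p^{m(N-j)}(p^{j-1}z-1)^d\pmod{p^{m(N-j)+1}}.$$
Let $\mathfrak m:=(x,y,z,p)$, and let $t$ be the class of $p$ in $\mathfrak m/\mathfrak m^2$. For $0\le j\le N-1$, the polynomial $F_j$ has order $m$ at $\mathfrak m$. Its initial form is $\bar f$ for $j\le N-2$, and $\bar f+(-1)^dt^m$ for $j=N-1$.

Blow up $\mathbb P^3_{\mathbb Z_p}$ at the point $\mathfrak m$ of the chart $w=1$. In the chart with coordinates $x/p,y/p,z/p$, the closure of $X$ is $F_1=0$. Blow up the point $\mathfrak m$ of this chart, and continue until $N$ blow-ups have been made.

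The resulting regular scheme $\mathcal P$ has a chain $\Pi_0,\dots,\Pi_N$ as its special fibre. Here $\Pi_N=\mathbb P^3_k$. For $j<N$, the component $\Pi_j$ is the blow-up of $\mathbb P^3_k$ at $(0:0:0:1)$, with exceptional plane $\Delta_j$. For $j\ge1$, the plane $\Delta_{j-1}\subset\Pi_j$ is $t=0$. The projections $\rho_j=(x:y:z):\Pi_j\to\mathbb P^2_k$ for $j<N$ agree on the planes $\Delta_j$ and identify them with $\mathbb P^2_k$.

Let $\mathcal X$ be the closure of $X$ in $\mathcal P$. The initial forms above show that, as sets,
$$Y_j\subset\rho_j^{-1}(\bar C)\quad(1\le j\le N-1),\qquad Y_N\subset\{\bar f+(-1)^dt^m=0\}.$$
We put $\sigma_j:=\sigma\circ\rho_{j*}$ and define $\lambda_0$ by (1.1.1). We claim that $m(d-m)\lambda_0(\Gamma)=0$ for every integral curve $\Gamma\subset\mathcal X_k$.

(ii) *The inner components.* For $1\le j\le N-1$, we have $\mathcal O(\Delta_{j-1}-\Delta_j)=\rho_j^*\mathcal O(1)$ on $\Pi_j$. If $\Gamma\subset Y_j$, then Lemma 1.1.2 gives
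$$\lambda_0(\Gamma)=-\sigma\big(c_1(\mathcal O(1))\cap\rho_{j*}\Gamma\big)=0.$$
This covers the curves contained in $\Delta_0$ or $\Delta_{N-1}$ as well.

(iii) *The last component.* Let $\Gamma\subset Y_N$ with $\Gamma\not\subset\Delta_{N-1}$. On $\Gamma$ we have $\bar f=\pm t^m$, and $(x:y:z)$ is a finite morphism. Therefore $m(\Delta_{N-1}\cdot\Gamma)$ is the intersection of $\bar C$ with the push-forward of $\Gamma$ to $\mathbb P^2_k$. Hence $m\lambda_0(\Gamma)=0$.

(iv) *The first component.* Let $\Gamma\subset Y_0$ with $\Gamma\not\subset\Delta_0$. It is the strict transform of a curve on the surface $\bar fw^{d-m}+z\bar g=0$, and $\lambda_0(\Gamma)=\sigma(\Delta_0\cdot\Gamma)$.

If $\rho_0(\Gamma)$ is a point, then the equation vanishes on the whole line over that point. The point therefore lies in $S$, and $\lambda_0(\Gamma)=0$.

Otherwise $\rho_0(\Gamma)$ is a curve. It is not contained in $\bar C$, since $\bar f$ and $z\bar g$ are coprime. Near a point of the normalization of $\Gamma$, write the coordinates as $(\tau x':\tau y':\tau z':\omega)$, where neither $(x',y',z')$ nor $(\tau,\omega)$ has a common zero. Then $\Delta_0$ is given by $\tau=0$, and
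$$\bar f(x',y',z')\,\omega^{d-m}+\tau^{d-m}z'\bar g(x',y',z')=0.$$
If $z'\bar g$ is a unit, then so is $\omega$, and ${\rm ord}(\bar f)=(d-m)\,{\rm ord}(\tau)$. If $\bar f$ is a unit, then so is $\tau$, and the same equality holds. So the cycles $(d-m)(\Delta_0\cdot\Gamma)$ and $\bar C\cdot\rho_{0*}\Gamma$ agree outside $S$. Hence $(d-m)\lambda_0(\Gamma)=0$.

This proves the claim, and $\lambda:=m(d-m)\lambda_0$ descends to $CH_0(X)$. The closure of $(pa:pb:p:1)$ meets only $\Pi_1$. It does so transversally, at a point over $(\bar a:\bar b:1)$. This gives the stated formula. $\Box$

## 2. Torsion zero-cycles on surfaces in $\mathbb P^3$

In this section, we construct surfaces over $\mathbb Q$ that satisfy (1.2.1) and carry torsion cycles detected by $\lambda$. Fix $r,n\ge1$ and $d\ge3r+1$, and put
$$m:=3r,\qquad N:=2m(d-m)n.$$
Note that $N\geq d$.

**2.1. A configuration of cubic curves.** Choose a prime $p>3N$ that splits completely in the field generated by the $3N$-torsion points of the curves $y^2=x^3+i$ for $1\le i\le r$. Let $\bar E_i$ be the reductions of these curves.

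Let $\bar Q_i\in\bar E_i(k)$ be an element of maximal order. This order is a multiple of $3N$, and $\bar Q_i$ generates a direct summand. Thus $\bar Q_i$ has order $N$ in $\bar E_i(k)/N\bar E_i(k)$, and $N\bar Q_i$ has order at least $3$.

Lift $\bar Q_i$ to $Q_i=(a_i,b_i)\in\mathbb Z^2$ and put $\beta_i:=b_i^2-a_i^3$. Then $Q_i$ lies on the elliptic curve
$$E_i:\quad f_i:=y^2z-x^3-\beta_iz^3=0,$$
which has origin $O=(0:1:0)$ and reduction $\bar E_i$. Write $P_i:=NQ_i=(x_i,y_i)$. Then $v(x_i)\ge0$ and $v(y_i)=0$. We set
$$L_i:=x-x_iz,\qquad f:=\prod_if_i,\qquad g:=z^{d+1-3r}\sum_iL_i\prod_{j\ne i}f_j.\tag{2.1.1}$$

On $E_i$ we have $f_j=(\beta_i-\beta_j)z^3$, and $\beta_i-\beta_j$ is a $p$-adic unit for $j\neq i$. So the curves $\bar E_i$ meet only at $O$, and $g$ restricts on $E_i$ to a $p$-adic unit times $z^{d-2}L_i$. Hence $f$ and $g$ are as in Subsection 1.2, with $S=\{O,\pm\bar P_1,\dots,\pm\bar P_r\}$.

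Define
$$\sigma:CH_0(\bar C)\longrightarrow B:=\bigoplus_i\bar E_i(k)/N\bar E_i(k)\tag{2.1.2}$$
by sending a closed point of $\bar E_i$ to the sum of its geometric points in $\bar E_i(k)$. This is consistent at $O$, and it kills principal divisors. It vanishes on $S$, because $\bar P_i=N\bar Q_i$.

**2.2. The torsion cycles.** Let $\ell_i^{\pm}$ be the line joining $(0:0:0:1)$ to $\iota(\pm P_i)$. Let $I_{d-1}$ be the space of forms of degree $d-1$ over $\mathbb Q$ that vanish on these $2r$ lines. Both $f$ and $g$ vanish on the lines.

**Lemma 2.2.1.** *Let $X=\{F=0\}\subset\mathbb P^3_{\mathbb Q}$ be smooth of degree $d$. Suppose that $F$ restricts to $cH^d$ on $\ell_i^+$ and on $\ell_i^-$, with $c\ne0$. Let $\phi:E_i\to X$ be a morphism with $\phi(\pm P_i)=\iota(\pm P_i)$. Then $dN$ kills $[\phi(Q_i)]-[\phi(-Q_i)]$ in $CH_0(X)$.*

*Proof.* We have $X\cdot\ell_i^\pm=d[\iota(\pm P_i)]$. The two lines are rationally equivalent in $\mathbb P^3$, so $d$ kills $[\iota(P_i)]-[\iota(-P_i)]$ in $CH_0(X)$. On $E_i$, the divisor $N([Q_i]-[-Q_i])$ is linearly equivalent to $[P_i]-[-P_i]$. It remains to apply $\phi_*$. $\Box$

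**Theorem 2.2.2.** *Let $r,n\geq1$ and $d\ge3r+1$. There is a smooth surface $X\subset\mathbb P^3_{\mathbb Q}$ of degree $d$ such that $A_0(X)$ contains $(\mathbb Z/n)^r$.*

*Proof.* Consider the linear system of forms
$$F=fh+HG+cH^d,$$
where $h$ is any form of degree $d-m$, $G\in I_{d-1}$, and $c$ is a constant. Its base locus is $\iota(\bigcup_i E_i)$. By Bertini's theorem, a general member is smooth elsewhere.

On the base locus, the differential of $F$ is $h\,{\rm d}f+G\,{\rm d}H$. The differentials ${\rm d}f$ and ${\rm d}H$ are independent there, except possibly at $\iota(O)$. The form $y^{d-1-2r}\prod_i(y^2-y_i^2z^2)$ lies in $I_{d-1}$ and is nonzero at $\iota(O)$. So a general $G$ is nonzero at $\iota(O)$ and has finitely many zeros on the base locus. A general $h$ avoids these zeros. Thus a general member is smooth.

A nonempty $p$-adic open set of rational parameters is Zariski dense. So we can choose a smooth member $X$ over $\mathbb Q$ with $(h,G,c)$ so close to $(w^{d-m},g,p^{mN-d})$ that $c\neq0$ and (1.2.1) holds.

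By Lemma 2.2.1, the cycles $\zeta_i:=[\iota(Q_i)]-[\iota(-Q_i)]$ generate a finite subgroup $T\subset A_0(X)$. We apply Proposition 1.2.2 to $X_{\mathbb Q_p}$ and the homomorphism (2.1.2). It gives
$$\lambda(\zeta_i)=2m(d-m)\bar Q_i\in\bar E_i(k)/N\bar E_i(k),$$
which has order $n$. So $(\mathbb Z/n)^r$ is a quotient of the finite abelian group $T$. It is therefore isomorphic to a subgroup of $T$. $\Box$

**Corollary 2.2.3.** *The exponent of $A_0(X)_{\rm tors}$ is bounded on the smooth surfaces of degree $d$ in $\mathbb P^3_{\mathbb Q}$ if and only if $d\le3$.*

*Proof.* For $d\le3$, the group $A_0(X)$ is killed by $d!$ ([CL]). For $d\ge4$, take $r=1$ in Theorem 2.2.2. $\Box$

## 3. Surfaces of Picard number one

The surfaces of Section 2 contain plane cubics. In this section, we deform them so that the extra divisor classes disappear and the torsion cycle persists. We take $r=1$ and drop the index $i$, writing $P=(x_0,y_0)$ and $L=x-x_0z$. The ideal of $\ell^+\cup\ell^-$ is $(L,\,y^2-y_0^2z^2)$.

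**3.1. An integral plane section.** Choose $i,j\ge0$ with $2i+3j=d-2$. The function $\psi:=(x-x_0)x^iy^j$ on $E$ vanishes at $\pm P$, and its only pole is at $O$, of order $d$. For a positive power $\varepsilon$ of $p$, define
$$\phi_\varepsilon:=(x+\varepsilon\psi:y:1):E\longrightarrow\mathbb P^2.$$
It fixes $\pm P$. The points $\phi_\varepsilon(\pm Q)$ are $p$-integral and reduce to $\pm\bar Q$.

Let $-f_\varepsilon(T,y)$ be the characteristic polynomial of $x+\varepsilon\psi$ in the cubic extension $\mathbb Q(E)/\mathbb Q(y)$. Its coefficients are polynomials in $y$ and $\varepsilon$ over $\mathbb Z_{(p)}$. The extension is totally ramified at $y=\infty$. So the coefficient of $T^{3-s}$ has degree at most $sd/3$ in $y$, with equality for $s=3$. Hence $f_\varepsilon$ has total degree $d$. After homogenizing, we can write
$$f_\varepsilon(x,y,z)=z^{d-3}f+\varepsilon h_\varepsilon,\qquad h_\varepsilon\in\mathbb Z_{(p)}[x,y,z].$$
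The form $h_\varepsilon$ vanishes at $\pm P$, since $f$ and $f_\varepsilon$ do.

The function $x+\varepsilon\psi$ lies in $\mathbb C(y)$ for at most one value of $\varepsilon$. We fix a different value with $v(\varepsilon)\geq3N+d$. Then the curve $C_\varepsilon:=\{f_\varepsilon=0\}$ is geometrically integral. It is smooth at $\pm P$, because
$$\frac{\partial f_\varepsilon}{\partial y}(x_0,\pm y_0,1)\equiv\pm2y_0\not\equiv0\pmod p.\tag{3.1.1}$$

Let $\mathcal A$ be the affine space over $\mathbb Q$ of forms
$$F=fw^{d-3}+\varepsilon p^{3-d}h_\varepsilon+HG+cH^d,\qquad G\in I_{d-1},\ c\text{ constant}.\tag{3.1.2}$$
Each such form satisfies $F(px,py,pz,z)=p^3f_\varepsilon$ and restricts to $cH^d$ on $\ell^\pm$. Let $U\subset\mathcal A$ be the open set where $c\ne0$ and the surface $F=0$ is smooth.

**Lemma 3.1.3.** *The set $U$ is nonempty.*

*Proof.* The linear system spanned by $\mathcal A$ has base locus $\iota(C_\varepsilon)$, so a general member is smooth elsewhere. Every member of $\mathcal A$ is smooth at the smooth points of $\iota(C_\varepsilon)$. The finitely many singular points of this curve lie off $\ell^+\cup\ell^-$, by (3.1.1). At each of them, some $G\in I_{d-1}$ is nonzero. So the term $G\,{\rm d}H$ makes the differential of a general $F$ nonzero there. $\Box$

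**3.2. A Noether–Lefschetz argument.** We use the following theorem of Ravindra and Srinivas.

**Theorem 3.2.1** ([RS; Theorem 1]). *Let $V\subset\mathbb P^M_{\mathbb C}$ be a normal projective threefold whose canonical sheaf $K_V$ has $K_V(1)$ generated by global sections. Then ${\rm Cl}(V)\to{\rm Cl}(Y)$ is an isomorphism for a very general hyperplane section $Y$.*

**Proposition 3.2.2.** *Some member of $U(\mathbb C)$ has Picard number one.*

*Proof.* Fix $F\in U(\mathbb C)$. The curve $F=H=0$ is integral. The plane curve $F=L=0$ meets the line $\ell^+$ only at $\iota(P)$, and it is smooth there by (3.1.1). Each of its components must meet $\ell^+$, so this curve is integral too.

Consider the graded domain
$$R:=\mathbb C[x,y,z,w,u]/(F-HLu),\qquad\deg u=d-2.$$
By the preceding paragraph, $H$ and $L$ are prime elements of $R$. Moreover $R[1/HL]=\mathbb C[x,y,z,w,1/HL]$. By Nagata's criterion, $R$ is a unique factorization domain. So $V:={\rm Proj}\,R$ is a normal threefold whose class group has rank one.

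Embed $V$ by the forms of degree $d-2$. The canonical module of $R$ is $R(d-(d+2))=R(-2)$, and $K_V$ is the associated sheaf (cf. [GW]). Hence $K_V(1)$ corresponds to the module $\bigoplus_{s\ge0}R_{d-4+s(d-2)}$ over $\bigoplus_{s\geq0}R_{s(d-2)}$. Every monomial in this module has degree at least $d-4$ in $x,y,z,w$. So the module is generated by $R_{d-4}$, and Theorem 3.2.1 applies.

A general hyperplane section is given by $u=-G'$, where $G'(x,y,z,w)$ has degree $d-2$. It is isomorphic to the surface $F+HLG'=0$. This surface belongs to $\mathcal A$, and it belongs to $U$ for general $G'$. $\Box$

The next step is the specialization argument of Terasoma and André ([T], [An]), which we recall.

**Corollary 3.2.3.** *The members of $U(\mathbb Q)$ of geometric Picard number one are dense in $\mathcal A(\mathbb Q_p)$.*

*Proof.* Fix a prime $l$. Let $\mathcal G$ be the image of the arithmetic fundamental group of $U$ acting on $H^2(-,\mathbb Q_l(1))$ of a geometric fibre. By [S1; §10.6], for $b\in U(\mathbb Q)$ outside a thin set, the Galois group of $\mathbb Q$ at $b$ surjects onto $\mathcal G$. The complement of a thin set is $p$-adically dense, by [S2; Theorem 3.5.3] and weak approximation.

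For such $b$, the geometric Néron–Severi group of $X_b$ is fixed by an open subgroup of $\mathcal G$. So its classes extend to flat sections over a connected finite étale cover of $U_{\mathbb C}$. By the theorem of the fixed part ([De; §4.1]), these sections have type $(1,1)$ everywhere. The Picard number of $X_b$ is therefore at most that of any complex fibre. It equals one by Proposition 3.2.2. $\Box$

**3.3. Differences of rational points.** We now combine the preceding results.

**Theorem 3.3.1.** *Let $d\ge4$ and $n\ge1$. There are a smooth surface $X\subset\mathbb P^3_{\mathbb Q}$ of degree $d$ and geometric Picard number one, and points $q_+,q_-\in X(\mathbb Q)$, such that $[q_+]-[q_-]$ has finite order in $CH_0(X)$. This order is a multiple of $n$ and divides $6d(d-3)n$.*

*Proof.* If $(G,c)$ is $p$-adically close to $(g,p^{3N-d})$, then the form (3.1.2) satisfies (1.2.1), by our choice of $\varepsilon$. By Corollary 3.2.3, some such form in $U(\mathbb Q)$ defines a surface $X$ of geometric Picard number one.

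The morphism $\phi:=\iota\circ\phi_\varepsilon$ maps $E$ to $X$. Put $q_\pm:=\phi(\pm Q)$. By Lemma 2.2.1, the class $[q_+]-[q_-]$ is killed by $dN=6d(d-3)n$. By Proposition 1.2.2, its image under $\lambda$ is $6(d-3)\bar Q$, which has order $n$ in $\bar E(k)/N\bar E(k)$. $\Box$

For $d=4$, these are K3 surfaces. They also show that cycles of codimension three behave differently from the codimension two cycles of [CP], even on rational varieties.

**Corollary 3.3.2.** *The exponent of $CH^3(W)_{\rm tors}$ is unbounded as $W$ runs over the blow-ups of $\mathbb P^4_{\mathbb Q}$ along smooth quartic surfaces in a hyperplane.*

*Proof.* If $X$ is the centre of the blow-up, then $CH^3(W)\simeq\mathbb Z\oplus CH_0(X)$. $\Box$

## 4. Abelian surfaces

In this section, a curve of genus two takes the place of the lines $\ell^\pm$, and a cycle of components takes the place of the chain. The rational equivalence we use is of the type exploited in [GL1] and [GL2].

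**4.1. Two elliptic curves.** Fix $n\ge1$. As in Subsection 2.1, choose a prime $p\nmid6n$ such that the curve $\bar E:y^2=x^3+1$ has a point $\bar Q\in\bar E(k)$ of order $8n$.

The point $4n\bar Q$ has order two. By Hensel's lemma, it lifts to a $\mathbb Z_p$-point of $y^2=x^3+1$ with $y=p$. Multiplication by $4n$ is étale, so this lift equals $4nQ_0$ for some lift $Q_0$ of $\bar Q$.

Choose $Q=(a,b)\in\mathbb Z^2$ congruent to $Q_0$ modulo $p^2$, and put
$$\gamma(x):=x^3+b^2-a^3,\qquad E:y^2=\gamma(x),\qquad P:=4nQ=(x_0,y_0).$$
Then $v(y_0)=1$. The polynomial $\gamma$ has a simple root $e\in\mathbb Z_p$ with $v(x_0-e)=2$.

Put $\nu:=\#\bar E(k)$, so that $\nu\geq8$. Choose $c\in\mathbb Z$ with $v(c-e)=\nu$, and put $\delta:=x_0-c$. Then $v(\delta)=2$. Let $E'$ be the smooth projective model of
$$\eta^2=\delta y_0^{-2}(x-c)\gamma(x),$$
with origin $(c,0)$. It has the rational points $P'_\pm:=(x_0,\pm\delta)$.

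**Lemma 4.1.1.** *The curve $E'$ has a regular model over $\mathbb Z_p$ whose special fibre is a cycle of projective lines $\Theta_j$, $j\in\mathbb Z/2\nu$, such that $P'_\pm$ meets $\Theta_{\pm2}$.*

*Proof.* The equation reads $\eta^2=u(x)(x-c)(x-e)$. Here $u\in\mathbb Z_p[x]$ reduces to a separable quadratic polynomial, and $u(x_0)=\delta/(x_0-e)\equiv1$ mod $p$. So the reduction is an irreducible rational curve with one split node.

At the node, choose $\sqrt u\equiv1$ and put $\xi_\pm:=x-(c+e)/2\pm\eta/\sqrt u$. The completed local equation is $\xi_+\xi_-=(c-e)^2/4$, and its right side has valuation $2\nu$. The minimal resolution therefore gives a cycle of $2\nu$ lines. A section through the node with $v(\xi_+)=j$ meets $\Theta_j$. Finally, $v(\xi_+(P'_+))=v(\xi_-(P'_-))=2$. $\Box$

**4.2. The Albanese kernel.** Put $A:=E\times E'$ and
$$\zeta:=([Q]-[-Q])\times([P'_+]-[P'_-])\in A_0(A).$$
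As a product of two divisors of degree zero, $\zeta$ lies in the kernel of the Albanese map.

**Theorem 4.2.1.** *The order of $\zeta$ is a multiple of $n$ and divides $4n$. Hence every finite cyclic group embeds in the Albanese kernel of an abelian surface over $\mathbb Q$.*

*Proof.* Let $D$ be the smooth projective curve $y^2=\gamma(c+\delta t^2)$. With $x=c+\delta t^2$, the formula
$$(t,y)\longmapsto\big((x,y),\,(x,\delta ty/y_0)\big)$$
defines a morphism $D\to A$. The divisor of $(t-1)/(t+1)$ pushes forward to
$$[(P,P'_+)]+[(-P,P'_-)]-[(P,P'_-)]-[(-P,P'_+)]=([P]-[-P])\times([P'_+]-[P'_-]).$$
Since $P=4nQ$, this cycle represents $4n\zeta$. Hence $4n\zeta=0$.

For the lower bound, let $\mathcal X=\mathcal P$ be the product over $\mathbb Z_p$ of the smooth model of $E$ and the model in Lemma 4.1.1. Its special fibre is the cycle of surfaces $Y_j=\bar E\times\Theta_j$.

We apply Subsection 1.1 with $N=2\nu$ and $B=\bar E(k)$. For $\sigma_j$ we take projection to $\bar E$ followed by summation. The divisors $\Delta_{j-1}$ and $\Delta_j$ are fibres of $Y_j\to\Theta_j$ over rational points, so they are linearly equivalent. By Lemma 1.1.2, $\lambda_0$ descends to $CH_0(A_{\mathbb Q_p})$. By Lemma 4.1.1,
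$$\lambda_0(\zeta)=(2-(-2))\cdot2\bar Q=8\bar Q,$$
which has order $n$. $\Box$

**Remark 4.2.2.** (1) In each construction, $p$ may be chosen to split completely in a given number field $K$. The lower bounds are proved over $\mathbb Q_p$, so they then persist after extension of scalars to $K$.

(2) Our surfaces depend on several parameters. We do not decide whether the exponent is bounded in one-parameter families of K3 or abelian surfaces. Nor do we prove that $A_0(X)_{\rm tors}$ is finite for the surfaces constructed here.
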